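\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GP}{\texttt{GibbsPrice}}
\newcommand{\GM}{\texttt{GibbsMatch}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}

\title{Sublinearly Competitive Pricing of Parking in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demand-responsive parking systems steer drivers with prices instead of commands.
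We give a randomized posted-price algorithm for online metrical matching with $k$
servers that is $O(\sqrt{k}\log^5 k)$-competitive in every metric space. This breaks
the bound of $2k-1$ that applies to all deterministic algorithms, even centralized
ones. More generally, we show that any online algorithm for the problem can be turned
into a posted-price algorithm at a loss of a factor $O(\sqrt{k}\log^3 k)$.
\end{abstract}

\section{Introduction}

A city that runs a system such as SFpark cannot tell a driver where to park. It can only
watch the streets and adjust the meters, and each driver then weighs price against
distance. One would like to know how much of the benefit of central assignment survives
this restriction.

The centralized problem is online metrical matching. There are $k\ge 2$ servers (parking
spots) at known points of a metric space with distance $d$. At most $k$ requests (cars)
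appear one at a time, and each must be given an unused server before the next appears.
The cost is the sum of the distances between the requests and their servers. A randomized
algorithm is $c$-competitive if, on every request sequence fixed in advance, its expected
cost is at most $c$ times the cost of the best matching.

A \emph{posted-price} algorithm makes no assignments. Before each request it puts a price
on every unused server. It may base the prices on the locations and choices of earlier
requests, but it does not know where the next request will be. That request takes a server
for which distance plus price is smallest, with ties broken arbitrarily. Prices do not
count toward the cost.

Cohen, Eden, Fiat and Je\.z~\cite{CEFJ15} introduced posted prices for this problem, and
asked how closely they can approach centralized algorithms. Centralized algorithms are
fairly well understood. The best deterministic ratio is exactly $2k-1$~\cite{KP93,KMV94},
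while randomization gives $O(\log^2 k)$ in every metric space~\cite{BBGN14}. For posted
prices, sublinear guarantees have been confined to very simple metrics. Bender, Gilbert,
Krishnan and Pruhs~\cite{BGKP20} aimed at tree metrics. They obtained a poly-log ratio
for the special instances, called metrical search, in which an optimal matching has only
one edge of positive length. We know of no published posted-price algorithm with ratio
$o(k)$ for all instances on trees or in the plane, let alone in general metrics. Our goal
is to show that prices can exploit randomization without any assumption on the geometry.

\subsection{Prior Related Work}

On a line, \cite{CEFJ15} obtains an $O(\log\Delta)$-competitive posted-price algorithm,
where $\Delta$ is the aspect ratio, by reproducing the Harmonic algorithm
of~\cite{GL12}. Arndt, Ascher and Pruhs~\cite{AAP23} obtain $O(\log k)$ on a line, and
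Bender, Gilbert and Pruhs~\cite{BGP21} obtain a poly-log ratio on spiders. These results
rest on monotonicity: on a tree, prices can realize exactly those algorithms for which
moving a request toward a server never makes that server less likely~\cite{BGKP20}.
Posted prices have also been designed for the $k$-server problem on trees~\cite{CEFJ19}
and for scheduling~\cite{FFR17,IMPS17}. The poly-log centralized algorithms for general
metrics~\cite{MNP06,BBGN14} work in a random tree that approximates the metric. They do not
directly yield prices, since drivers respond to the true distances.

The closest work in technique is that of Cohen-Addad, Eden, Feldman and Fiat~\cite{CEFF16}
on dynamic prices for unit-demand buyers. They fix an optimal matching, form a digraph whose
cycles are its alternating cycles, shorten the arcs that belong to no optimal matching, and
take shortest-path distances as prices. We use the same scheme. Their buyers have exactly
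known valuations, so an arbitrarily small shortening suffices. Our requests are only known
approximately, and most of our work goes into making the shortening large.

We borrow several other standard ideas. The cost of a minimum matching between two
configurations is a classical potential function for server problems~\cite{CDRS93}, and
replacing a minimum by a soft minimum is the idea behind multiplicative weights~\cite{AHK12}.
Gibbs distributions on matchings have recently been used for low-sensitivity
algorithms~\cite{YZ25} and for online contention resolution~\cite{ANN26}. Our counting argument
uses forcing sets~\cite{HKZ91} and region growing~\cite{LR99,Sey95}. The distribution of our
random thresholds is modeled on the Harmonic rule.

\subsection{Our Contribution}

Our main result is a general conversion of online algorithms into prices.

\begin{theorem}\label{thm:main}
For every metric space and every deterministic or randomized algorithm $\A$ for online
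metrical matching, there is a randomized posted-price algorithm whose expected cost on each
request sequence is $O(\sqrt{k}\log^3 k)$ times the expected cost of $\A$ on that sequence.
The hidden constant is absolute.
\end{theorem}

Bansal, Buchbinder, Gupta and Naor~\cite{BBGN14} give a randomized online algorithm that is
$O(\log^2 k)$-competitive in every metric space. Taking it as $\A$ gives the following.

\begin{corollary}
In every metric space there is a randomized $O(\sqrt{k}\log^5 k)$-competitive posted-price
algorithm for online metrical matching.
\end{corollary}

This falls short of a poly-log ratio, and we do not settle whether one is possible in general
metrics. We also make no claim about running time, as our algorithm evaluates permanents.

We run $\A$ in the background and try to keep our set $V$ of unused servers close to its set $U$.
If $\A$ is about to pay only $\delta$, then the next request lies within $\delta$ of some
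$u\in U$. It is thus natural to fix an optimal matching from $U$ to $V$ and to steer requests near
$u$ to the partner of $u$. The following example shows the difficulty. Let $d(u_i,v_j)$ be $1$ for
$j\ge i$ and $3$ for $j<i$, where $1\le i,j\le m$. To keep every request within $\delta$ of $u_i$ on
$v_i$, the price must rise by about $\delta$ from each $v_i$ to $v_{i+1}$. But the price of $v_m$ can
exceed that of $v_1$ by at most $2$. So a displacement of order $1/m$ can misdirect a request and
cause constant damage, which suggests a loss linear in $m$.

In Section~\ref{sec:potential} we therefore replace the optimal matching by a Gibbs distribution on
matchings, and use its free energy as the potential. This potential gives credit for having many good
matchings. In the example, one wrong assignment leaves exponentially many equally good ways to continue,
so for large $m$ it is not counted as a mistake. Only assignments that are very unlikely under the Gibbs
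distribution need to be prevented.

In Section~\ref{sec:price} we give the algorithm \GP, which sets the prices for one request. It samples a
matching, and asks that each $u$ prefer its sampled partner to every harmful alternative by a definite margin.
These requirements can be contradictory, so it drops some of them at random. The heart of the paper is an
encoding argument showing that the remaining requirements are almost always consistent, with a margin that does
not shrink along long chains. We then show that the damage caused by a dropped requirement is repaid in
expectation by the progress made when it is kept.

In Section~\ref{sec:match} we give the algorithm \GM, which calls \GP\ before every request, and we prove
Theorem~\ref{thm:main}. The square root comes from a tradeoff. Ignoring logarithms, suppose that $U$ and $V$ can be
matched at cost $W$. We can afford to lose $W/k$ on each request, and the Gibbs distribution then provides a margin of
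$W/k$. This is adequate for moves of length up to $W/\sqrt{k}$. A cheap matching contains only about $\sqrt{k}$ longer
moves, which is few enough that each can be given a margin of $1/\sqrt k$ times its length.

\section{Pricing Against a Reference Algorithm}\label{sec:potential}

In this section we define the potential and state the guarantee that we need for a single request. Let
$n=\max\{k,n_0\}$, where $n_0$ is a sufficiently large absolute constant, and let $\lambda=\ln n$. We fix
\[
\eta=\tfrac1{10},\qquad \tau=4\lambda,\qquad S=4\cdot10^6\lambda^5,\qquad
\Lambda=\sqrt{4800\,\tau nS},\qquad \theta=\tau/\Lambda .
\]
Then $\Lambda=O(\sqrt{k}\log^3k)$. Since $n$ is large, we have $S\le\Lambda\le nS$ and $\theta\le 1/2$.

Servers are regarded as distinct even if they share a location. Let $U$ and $V$ be sets of servers with
$|U|=|V|\le n$. A \emph{matching} is a bijection $M:U\to V$, and $\cost(M)=\sum_u d(u,M(u))$. Let $\opt(U,V)$ be the
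least cost of a matching. We are also given a budget $W>0$. In this section and the next we choose the unit of
distance so that
\begin{equation}\label{eq:unit}
W=100nS,\qquad\text{and consequently}\qquad 12\,\theta W=\Lambda/4 .
\end{equation}

\begin{definition}
For $x\ge0$ let $[x]=\min\{\max\{x,S\},\Lambda\}$.
\begin{itemize}
\item The weight of a pair $(u,v)\in U\times V$ is $w(u,v)=\big([d(u,v)]/S\big)^{1/5}e^{-d(u,v)}$. The weight of a
matching is the product of the weights of its pairs.
\item $Z(U,V)$ is the total weight of all matchings, with $Z(\emptyset,\emptyset)=1$. The \emph{potential} is
$\Phi(U,V)=-\ln Z(U,V)$.
\item The Gibbs distribution $\mu$ picks a matching with probability proportional to its weight. We write
$\rho(u,v)=-\ln\mathbf{Pr}_{M\sim\mu}[M(u)=v]$.
\end{itemize}
\end{definition}

The factor $([d(u,v)]/S)^{1/5}$ lies between $1$ and $n^{1/5}$. It is there to cancel against the random thresholds
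in Lemma~\ref{lem:moment}.

\begin{lemma}\label{lem:basic}
For all $U,V,W$ as above, and all $u\in U$ and $v\in V$:
\begin{enumerate}
\item[(a)] $\opt(U,V)-W/100\le\Phi(U,V)\le\opt(U,V)$;
\item[(b)] $\Phi(U-u,V-v)-\Phi(U,V)\le\rho(u,v)-d(u,v)+\lambda$;
\item[(c)] $\rho(u,v)\le 2d(u,v)+2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $n^n$ matchings, and the weight of $M$ lies between $e^{-\cost(M)}$ and $n^ne^{-\cost(M)}$. This
gives (a), because $2n\lambda\le nS=W/100$. For (b), take logarithms in the identity
$e^{-\rho(u,v)}=w(u,v)Z(U-u,V-v)/Z(U,V)$.

For (c), given $M$ let $u'=M^{-1}(v)$, and obtain $M'$ by exchanging the partners of $u$ and $u'$. Then $M'(u)=v$. The
triangle inequality gives $\cost(M')\le\cost(M)+2d(u,v)$, and at most two pairs change, so
$\mu(M)\le ne^{2d(u,v)}\mu(M')$. As $M$ is determined by $M'$ and $u'$, summing over $M$ gives
$1\le n^2e^{2d(u,v)}e^{-\rho(u,v)}$.
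\end{proof}

\begin{definition}
The \emph{loss} of a pair is $g(u,v)=2\rho(u,v)-d(u,v)$. The pair is \emph{harmful} if $g(u,v)>4S$.
\end{definition}

The next observation follows from Lemma~\ref{lem:basic}(c) and $S\ge4\lambda$.

\begin{observation}\label{obs:harm}
Every pair has $g(u,v)\le3d(u,v)+4\lambda$. Every harmful pair has
\[
d(u,v)>S,\qquad g(u,v)\le4d(u,v),\qquad \rho(u,v)>2S+d(u,v)/2 .
\]
\end{observation}

In the following theorem one should think of $r$ as the next request and of $u$ as the server that $\A$ will give it.
Neither is known when the prices are set.

\begin{theorem}\label{thm:step}
Suppose that $U\neq\emptyset$ and $\opt(U,V)\le W$. There is a randomized algorithm \GP\ that, given only $U$, $V$ and $W$,
prices the servers of $V$ so that the following holds. Fix any point $r$ and any $u\in U$, and let $v\in V$ minimize the
distance from $r$ plus the price, with ties broken in any way. Then
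\[
\Exp{d(r,v)+2\Phi(U-u,V-v)-2\Phi(U,V)}\le 0.06\,\frac{W}{n}+200\Lambda\, d(r,u).
\]
\end{theorem}

\section{The Algorithm \GP}\label{sec:price}

This section proves Theorem~\ref{thm:step}. Subsection~\ref{sub:desc} describes the algorithm.
Subsection~\ref{sub:count} proves a counting lemma, which Subsection~\ref{sub:cycles} uses to show that the required
prices exist with high probability. Subsection~\ref{sub:cost} bounds the cost.

\subsection{Algorithm Description}\label{sub:desc}

We first attach a digraph to a matching.

\begin{definition}\label{def:digraph}
Given a matching $M$, consider the complete digraph on $U$ without loops. The arc $(u,x)$ stands for the pair $(u,M(x))$.
Let
\[
d_{ux}=d(u,M(x)),\qquad \ell_u=d_{uu}=d(u,M(u)),\qquad c_{ux}=d_{ux}-\ell_u .
\]
We call $d_{ux}$ the \emph{size} of the arc. An arc is \emph{harmful} if its pair is. A harmful arc is \emph{large} if its
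size is at least $\Lambda$, and \emph{medium} otherwise. Cycles are simple and directed, and $|C|$ is the number of arcs
of a cycle $C$. Let $M^C$ be the matching that sends $u$ to $M(x)$ for each arc $(u,x)$ of $C$ and agrees with $M$
elsewhere. Let $c(C)=\sum_{(u,x)\in C}c_{ux}=\cost(M^C)-\cost(M)$.
\end{definition}

\noindent{\bf Algorithm \GP:}
\begin{enumerate}
\item Sample a matching $M$ from $\mu$.
\item Independently for each $u\in U$, draw a threshold $R_u>0$ with
\[
\Prob{R_u<y}=\frac{y}{y+[\ell_u]/4}\qquad\text{for all }y>0 .
\]
A medium arc $(u,x)$ is \emph{active} if $R_u<d_{ux}$.
\item Give each arc $(u,x)$ the \emph{adjusted length}
\[
\begin{cases}
c_{ux}-\theta d_{ux}&\text{if it is large,}\\
c_{ux}-\eta&\text{if it is active,}\\
c_{ux}+\tau&\text{otherwise.}
\end{cases}
\]
Let $H$ be the subgraph formed by the large arcs and the active arcs.
\item If $\cost(M)>2W$, or if $H$ has a cycle of negative adjusted length, set all prices to zero. Otherwise let $p(x)$ be
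the least adjusted length of a path in $H$ that starts at $x$, where the empty path is allowed. Put the price $p(x)$ on the
server $M(x)$.
\end{enumerate}

Adding $2W$ to all prices makes them nonnegative and changes no decision. Arcs outside $H$ get an adjusted length only for
the sake of the analysis.

\begin{observation}\label{obs:margin}
Suppose that $\cost(M)\le2W$ and $H$ has no negative cycle. Then $-2W\le p(x)\le0$ for all $x$, and
\[
\big(d_{ux}+p(x)\big)-\big(\ell_u+p(u)\big)\ \ge\
\begin{cases}\theta d_{ux}&\text{if $(u,x)$ is large,}\\ \eta&\text{if $(u,x)$ is active.}\end{cases}
\]
\end{observation}

\begin{proof}
Harmful arcs have size more than $S$, so every arc leaving $u$ has adjusted length at least $-\ell_u$. Hence a simple path
has adjusted length at least $-\cost(M)$. The second claim restates that $p(u)$ is at most $p(x)$ plus the adjusted length
of $(u,x)$.
\end{proof}

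\subsection{Counting Rigid Matchings}\label{sub:count}

We will need to recover $M$ from $M^C$ using few bits. The tool is that few matchings lack short cheap cycles. We start
with a standard region-growing bound, whose proof we include for completeness. A sharper bound is in~\cite{Sey95}.

\begin{lemma}\label{lem:fvs}
Let $h\ge\lambda$ be an integer, and let $G$ be a digraph on $f\le n$ vertices in which every cycle has more than $2h$ arcs.
Then some set of at most $8\lambda^2f/h$ vertices meets every cycle of $G$.
\end{lemma}

\begin{proof}
We proceed recursively on induced subgraphs, stopping when at most one vertex is left. Suppose the current subgraph has
$f'\ge2$ vertices, and pick a vertex $x$. The set of vertices reachable from $x$ in at most $h$ steps and the set of vertices
that reach $x$ in at most $h$ steps share only $x$. So one of them has at most $(f'+1)/2\le3f'/4$ vertices. Reversing all
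arcs if necessary, assume that it is the first.

Let $B_i$ be the set reachable from $x$ in at most $i$ steps. Since $|B_0|=1$ and $|B_h|\le n$, some $i<h$ has
\[
|B_{i+1}|\le e^{\lambda/h}|B_i|\le(1+2\lambda/h)|B_i| .
\]
Delete $B_{i+1}\setminus B_i$, and pay for this by charging $2\lambda/h$ to each vertex of $B_i$. Every remaining cycle lies
inside $B_i$ or outside $B_{i+1}$, and we recurse on these two sets. Each time a vertex is charged, its subgraph shrinks to at
most $3/4$ of its size. So it is charged at most $\log_{4/3}n\le4\lambda$ times.
\end{proof}

\begin{definition}
Let $X\subseteq U$ and $Y\subseteq V$. A bijection $N:X\to Y$ is \emph{rigid} if every cycle $\Sigma$ on $X$ satisfies
$c(\Sigma)+\tau|\Sigma|\ge S$, where $c$ is computed from $N$ as in Definition~\ref{def:digraph}.
\end{definition}

\begin{lemma}\label{lem:count}
If $|X|=|Y|=f$, then there are at most $e^{f/10}$ rigid bijections from $X$ to $Y$.
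\end{lemma}

\begin{proof}
Fix a minimum cost bijection $N^*$. By duality for the assignment problem, there are numbers $\alpha_x$ and $\beta_y$ such that
the slack $z(x,y)=d(x,y)-\alpha_x-\beta_y$ is nonnegative on $X\times Y$ and zero on the pairs of $N^*$. Call a pair
\emph{close} if its slack is at most $b=2000\lambda^2$.

Let $N$ be rigid. We can obtain $N^*$ from $N$ by switching along disjoint cycles, and each of these has
$c(\Sigma)\ge-\tau|\Sigma|$. Therefore
\[
\sum_{x\in X}z(x,N(x))=\cost(N)-\cost(N^*)\le\tau f .
\]
So the set $X_1$ of those $x$ for which $(x,N(x))$ is not close has size at most $\tau f/b=f/(500\lambda)$.

Let $G$ be the digraph on $X\setminus X_1$ that has the arc $(x,x')$, for $x\ne x'$, whenever $(x,N(x'))$ is close. Around a
cycle $\Sigma$ of $G$ the terms $\alpha$ and $\beta$ cancel, so
\[
c(\Sigma)=\sum_{(x,x')\in\Sigma}\big(z(x,N(x'))-z(x,N(x))\big)\le b|\Sigma| .
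\]
Rigidity now gives $|\Sigma|\ge S/(b+\tau)\ge1000\lambda^3$. By Lemma~\ref{lem:fvs} with $h=\lceil400\lambda^3\rceil$, some set
$X_2$ of size at most $f/(50\lambda)$ meets every cycle of $G$.

Suppose we are told the pairs of $N$ at $X_1\cup X_2$. The rest of $N$ is then the only way to match the remaining elements by
close pairs, since a second way would yield a cycle of $G$ that avoids $X_2$. Thus $N$ is determined by a set of at most
$f/(30\lambda)$ pairs. The number of such sets is at most
$(n^2+1)^{\lfloor f/(30\lambda)\rfloor}\le n^{3f/(30\lambda)}=e^{f/10}$.
\end{proof}

\subsection{The Analysis of the Cycles}\label{sub:cycles}

\begin{definition}
A matching $M$ is \emph{typical} if $\cost(M)\le2W$ and $\rho(u,M(u))\le5\lambda$ for all $u$. The outcome $(M,R)$ of steps 1
and 2 is \emph{good} if $M$ is typical and every cycle that contains a harmful arc has adjusted length at least $S$.
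\end{definition}

If $M$ is typical then
\begin{equation}\label{eq:own}
g(u,M(u))\le10\lambda-\ell_u\qquad\text{for all }u,
\end{equation}
and in particular $M$ contains no harmful pair. The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:good}
The outcome $(M,R)$ is good with probability at least $1-n^{-2}$.
\end{lemma}

To prove it, we consider cycles in which some medium arcs are marked. Each unmarked arc is allowed an extra $\tau$, which is
enough to pay for naming it in an encoding.

\begin{definition}
A \emph{marked cycle} $(C,F)$ consists of a cycle $C$ that contains a harmful arc and a possibly empty set $F$ of medium arcs
of $C$. Let $D(C)$ be the largest size of a harmful arc of $C$, and let
\[
\val(C,F)=c(C)+\tau|C\setminus F|-\eta|F| .
\]
The marked cycle is \emph{deficient} if $\val(C,F)<S+D(C)/4$. It is \emph{active} if all arcs of $F$ are active. It is
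\emph{rigid} if the restriction of $M$ to the tails of the arcs of $F$ is rigid.
\end{definition}

Only the second of these three properties depends on the thresholds.

\begin{lemma}\label{lem:minimal}
If there is an active deficient marked cycle, then there is one that is also rigid.
\end{lemma}

\begin{proof}
Choose an active deficient $(C,F)$ with $|F|$ minimum, and let $X$ be the set of tails of $F$. Let $\Sigma$ be any cycle on $X$.
For each arc $(x,y)$ of $\Sigma$, let $P_{xy}$ be the path along $C$ from $y$ to $x$. Let $C_{xy}$ be the cycle formed by
$P_{xy}$ and $(x,y)$, and let $F_{xy}=F\cap P_{xy}$.

The path $P_{xy}$ begins with the arc of $F$ that leaves $y$, which is harmful. It omits the arc of $F$ that leaves $x$. So
$(C_{xy},F_{xy})$ is an active marked cycle with fewer marked arcs, and it is therefore not deficient.

Taken in the reverse order of $\Sigma$, the paths $P_{xy}$ join up into a closed walk along $C$. Hence for some integer $j$,
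every arc of $C$ lies on exactly $j$ of them. Each path is nonempty and is shorter than $C$, so $1\le j\le|\Sigma|-1$. At least
$j$ of the cycles $C_{xy}$ contain a harmful arc of size $D(C)$. Thus
\begin{align*}
j\val(C,F)+c(\Sigma)+\tau|\Sigma|
&=\sum_{(x,y)\in\Sigma}\val(C_{xy},F_{xy})&&\text{by the definition of $j$}\\
&\ge|\Sigma|S+jD(C)/4&&\text{as no $(C_{xy},F_{xy})$ is deficient}\\
&\ge j\big(S+D(C)/4\big)+S&&\text{as $j\le|\Sigma|-1$.}
\end{align*}
Since $(C,F)$ is deficient, it follows that $c(\Sigma)+\tau|\Sigma|\ge S$.
\end{proof}

\begin{lemma}\label{lem:moment}
The probability that $M$ is typical and has an active, deficient and rigid marked cycle is at most $2n^2e^{-S}$.
\end{lemma}

\begin{proof}
Call a triple $(M,C,F)$ \emph{bad} if $M$ is typical and $(C,F)$ is a deficient rigid marked cycle for $M$. For an arc
$e=(u,x)$ let $y_e=[\ell_u]/[d_{ux}]$. A medium arc has $[d_{ux}]=d_{ux}$, so it is active with probability $1/(1+y_e/4)$. The
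arcs of $F$ have distinct tails, so they are active independently. By the union bound, the probability in question is at most
the sum over all bad triples of
\[
\pi(M,C,F)=\mu(M)\prod_{e\in F}\frac1{1+y_e/4} .
\]

We compare each term with the probability of $M'=M^C$. By the definition of the weights,
\[
\mu(M)=\mu(M')\,e^{c(C)}\prod_{e\in C}y_e^{1/5} .
\]
For $e\in C\setminus F$ we use $y_e^{1/5}\le n$. For $e\in F$ we use the inequality of arithmetic and geometric means,
$y_e^{1/5}\le(4+y_e)/5$, which gives $y_e^{1/5}/(1+y_e/4)\le4/5$. Bounding $c(C)$ by deficiency, we get
\begin{equation}\label{eq:term}
\pi(M,C,F)\le\mu(M')\,e^{S+D(C)/4}\,\big(ne^{-\tau}\big)^{|C\setminus F|}\big(\tfrac45e^{\eta}\big)^{|F|} .
\end{equation}

Now fix $M'$ and consider the bad triples with $M^C=M'$. As $M$ has no harmful pair, the harmful pairs of $M'$ are exactly those
given by the harmful arcs of $C$. In particular, $D(C)$ is the largest distance $D(M')$ of a harmful pair of $M'$.

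Suppose that $|C\setminus F|=j$. Specify the set $J$ of tails of $C\setminus F$, together with the values of $M$ on $J$. There
are at most $n^{2j}$ ways to do so. This determines the set $X$ of tails of $F$, since $X$ consists of those $u\notin J$ for
which $(u,M'(u))$ is harmful. Outside $J\cup X$ the matching $M$ agrees with $M'$, so the set $M(X)$ is determined as well. By
Lemma~\ref{lem:count} there are at most $e^{|X|/10}=e^{|F|/10}$ possibilities for $M$ on $X$. Finally, $M$ and $M'$ determine
$C$, and $X$ determines $F$.

We have $\frac45e^{\eta+1/10}<1$ and $n^3e^{-\tau}=1/n$. So by \eqref{eq:term}, the triples with $M^C=M'$ contribute at most
\[
\mu(M')\,e^{S+D(M')/4}\sum_{j\ge0}n^{-j}\le2\mu(M')\,e^{S+D(M')/4} .
\]
Group the matchings $M'$ according to a harmful pair $(u,v)$ that attains $D(M')$. The matchings containing $(u,v)$ have total
probability $e^{-\rho(u,v)}$. So the whole sum is at most
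\[
2\sum_{(u,v)\text{ harmful}}e^{-\rho(u,v)+S+d(u,v)/4}\le2n^2e^{-S},
\]
where the last step uses Observation~\ref{obs:harm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
The probability that $M$ contains a pair with $\rho>5\lambda$ is at most $n^2\cdot n^{-5}$. The matchings of cost more than $2W$
have total weight at most $n^{2n}e^{-2W}$, while $Z(U,V)\ge e^{-W}$. So their probability is at most $n^{2n}e^{-W}\le n^{-n}$. By
Lemmas~\ref{lem:minimal} and~\ref{lem:moment}, with probability at least $1-n^{-2}$ the matching $M$ is typical and no active
marked cycle is deficient. We show that $(M,R)$ is then good.

Let $C$ be a cycle with a harmful arc. Let $F$ be its set of active arcs, and let $Q$ be the total size of its large arcs. If
$Q\ge6W$, then the adjusted length of $C$ is at least $(1-\theta)Q-\cost(M)\ge W\ge S$.

So assume that $Q<6W$. Each large arc has $\tau=\theta\Lambda\le\theta d_{ux}$, so the adjusted length of $C$ is
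\[
\val(C,F)-\sum_{(u,x)\in C\text{ large}}(\tau+\theta d_{ux})\ \ge\ S+D(C)/4-2\theta Q .
\]
If $Q=0$ this is at least $S$. If $Q>0$ then $D(C)\ge\Lambda$, and $2\theta Q\le\Lambda/4$ by \eqref{eq:unit}, so it is again at
least $S$.
\end{proof}

\subsection{Cost Analysis}\label{sub:cost}

Fix $r$ and $u$ as in Theorem~\ref{thm:step}, and let $\delta=d(r,u)$. Let $v$ be the server that the request takes. By the
triangle inequality, $v$ is within $2\delta$ of being the best choice for a request located at $u$.

We want to average over the threshold $R_u$ with everything else fixed. Let $R^\infty$ be the vector $R$ with $R_u$ replaced by
$\infty$, and let $\mathcal{E}$ be the event that $(M,R^\infty)$ is good. Raising a threshold never lowers an adjusted length, so
$\Prob{\mathcal{E}}\ge1-n^{-2}$ by Lemma~\ref{lem:good}. The event $\mathcal{E}$ does not depend on $R_u$.

A cycle has at most one arc leaving $u$. So on $\mathcal{E}$, whatever the value of $R_u$, every cycle of $H$ has adjusted length
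at least $S-\tau-\eta>0$, and the algorithm posts the prices $p$. Let $H^\infty\subseteq H$ and $p^\infty\ge p$ be the graph and
the prices that arise from $R^\infty$. For $x\in U$ put
\[
\varphi(x)=d_{ux}+p(x),\qquad\varphi^\infty(x)=d_{ux}+p^\infty(x).
\]
Thus $\varphi\le\varphi^\infty$, and the request takes a server $M(x)$ with $\varphi(x)\le\min\varphi+2\delta$.

The next lemma says that the threshold of $u$ can lower the price of another server only if that server remains unattractive to
$u$.

\begin{lemma}\label{lem:self}
On $\mathcal{E}$, every $x\ne u$ satisfies $\varphi(x)=\varphi^\infty(x)$ or $\varphi(x)\ge\varphi(u)+S-\tau$.
\end{lemma}

\begin{proof}
Suppose that $p(x)<p^\infty(x)$, and take a simple path in $H$ that attains $p(x)$. It is not a path of $H^\infty$, so it uses an
arc leaving $u$. Its part from $x$ to $u$ is a nonempty path of $H^\infty$, say of adjusted length $a$. Then $p(x)\ge a+p(u)$.
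Closing this part with the arc $(u,x)$ gives a cycle that contains a harmful arc. Since $(M,R^\infty)$ is good, we have
$a+c_{ux}+\tau\ge S$. Hence $\varphi(x)-\varphi(u)=c_{ux}+p(x)-p(u)\ge S-\tau$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $\delta<\eta/4$. Fix $M$ and all thresholds other than $R_u$ so that $\mathcal{E}$ holds. Then the expectation of
$g(u,v)$ over $R_u$ is at most $4S$.
\end{lemma}

\begin{proof}
Let $K=\{x\ne u:\varphi^\infty(x)\le\min\varphi^\infty+2\delta\}$. This set does not depend on $R_u$. Suppose that the request
takes $M(x)$ with $x\ne u$. Since $S-\tau>2\delta$, Lemma~\ref{lem:self} gives
\begin{equation}\label{eq:chosen}
\varphi^\infty(x)=\varphi(x)\le\min\varphi+2\delta\le\min\varphi^\infty+2\delta ,
\end{equation}
and so $x\in K$. If no arc from $u$ to $K$ is harmful, then $g(u,v)\le4S$ always holds and we are done.

Otherwise let $(u,x^*)$ be a harmful arc into $K$ of largest size, and call this size $d^*$. The arc is medium, since by
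Observation~\ref{obs:margin} a large arc would have $\varphi^\infty(x^*)\ge\varphi^\infty(u)+\tau$. We consider two cases.

\medskip\noindent{\bf Case 1: $R_u\ge d^*$.} The pair $(u,v)$ is either not harmful, or harmful with $d(u,v)\le d^*$. In both
situations Observation~\ref{obs:harm} gives $g(u,v)\le4d^*$.

\medskip\noindent{\bf Case 2: $R_u<d^*$.} The arc $(u,x^*)$ is active, so
\begin{align*}
\varphi(u)&\le\varphi(x^*)-\eta&&\text{by Observation~\ref{obs:margin}}\\
&\le\min\varphi^\infty+2\delta-\eta&&\text{as $\varphi\le\varphi^\infty$ and $x^*\in K$}\\
&<\min\varphi^\infty-2\delta&&\text{as $\delta<\eta/4$.}
\end{align*}
If the request took $M(x)$ with $x\ne u$, then \eqref{eq:chosen} would give $\varphi^\infty(x)\le\varphi(u)+2\delta<\min\varphi^\infty$,
which is impossible. So $v=M(u)$, and $g(u,v)\le10\lambda-\ell_u$ by \eqref{eq:own}.

\medskip
Case 2 has probability $s=d^*/(d^*+[\ell_u]/4)$, and this satisfies $4d^*(1-s)=s[\ell_u]$. Since $[\ell_u]\le\ell_u+S$, the expected
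loss is at most
\[
s[\ell_u]+s(10\lambda-\ell_u)\le S+10\lambda\le4S .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:big}
Suppose that $\delta\ge\eta/4$. On $\mathcal{E}$ we have $g(u,v)\le4S+160\Lambda\delta$.
\end{lemma}

\begin{proof}
There is nothing to prove unless $(u,v)$ is harmful, in which case $g(u,v)\le4d(u,v)$. If the corresponding arc is medium, then
$4d(u,v)\le4\Lambda\le160\Lambda\delta$. If it is large, then Observation~\ref{obs:margin} gives $\theta d(u,v)\le2\delta$, and so
$4d(u,v)\le8\delta/\theta\le8\Lambda\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We first give a crude bound that holds even when $\mathcal{E}$ fails. If all prices are zero, then
$d(u,v)\le\opt(U,V)+2\delta\le W+2\delta$. If the prices $p$ are posted, then they lie in $[-2W,0]$, and so
$d(u,v)\le\ell_u+2W+2\delta\le4W+2\delta$. Either way $g(u,v)\le12W+6\delta+4\lambda$ by Observation~\ref{obs:harm}.
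Combining this with Lemmas~\ref{lem:small} and~\ref{lem:big}, we get
\[
\Exp{g(u,v)}\le4S+160\Lambda\delta+n^{-2}(12W+6\delta+4\lambda)\le5S+166\Lambda\delta .
\]
By the triangle inequality and Lemma~\ref{lem:basic}(b),
\[
d(r,v)+2\Phi(U-u,V-v)-2\Phi(U,V)\le\delta+g(u,v)+2\lambda .
\]
The expectation of the right side is at most $6S+200\Lambda\delta$, and $6S=0.06\,W/n$.
\end{proof}

\section{The \GM\ Algorithm}\label{sec:match}

Subsection~\ref{sub:gmdesc} describes the posted-price algorithm \GM, and Subsection~\ref{sub:gmanalysis} shows that it satisfies
Theorem~\ref{thm:main}. We now return to the original unit of distance. Given $W$, the algorithm \GP\ rescales distances so that
\eqref{eq:unit} holds, and then converts its prices back. We write $\Phi_W$ for the potential converted back in the same way. The
inequalities in Lemma~\ref{lem:basic}(a) and Theorem~\ref{thm:step} are homogeneous in the unit of distance, so they hold for
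$\Phi_W$ as stated.

\subsection{\GM\ Description}\label{sub:gmdesc}

\noindent{\bf Algorithm \GM:} The algorithm privately runs $\A$ on the requests seen so far. Just before request $r_t$ arrives, let
$U_t$ be the set of servers that this copy of $\A$ has not used, and let $V_t$ be the set of servers that are really unused. Let $Y_t$
be the cost of $\A$ so far plus the real cost so far.
\begin{enumerate}
\item If $Y_t=0$, set all prices to zero.
\item Otherwise let $W_t$ be the smallest integer power of $2$ that is at least $Y_t$. Post the prices that \GP\ computes for
$(U_t,V_t,W_t)$, using fresh random choices.
\end{enumerate}
These prices depend only on earlier requests, so \GM\ is a posted-price algorithm.

\begin{lemma}\label{lem:budget}
At all times $\opt(U_t,V_t)\le Y_t$.
\end{lemma}

\begin{proof}
For each earlier request, draw an arrow from the server that it really took to the server that $\A$ gave it. By the triangle
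inequality the arrows have total length at most $Y_t$. Each server has at most one arrow entering it and at most one leaving it.
The servers of $U_t\setminus V_t$ are those with only a leaving arrow, and the servers of $V_t\setminus U_t$ are those with only an
entering arrow. So disjoint paths of arrows lead from the former to the latter. Match the two ends of each path, and match each server
of $U_t\cap V_t$ to itself.
\end{proof}

\subsection{\GM\ Analysis}\label{sub:gmanalysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the request sequence $r_1,\dots,r_m$ and the random choices of $\A$. This fixes the server $u_t$ that $\A$ gives to $r_t$, and
hence the cost $A=\sum_td(r_t,u_t)$ of $\A$. Let $v_t$ be the server that $r_t$ really takes. Let $B=\sum_td(r_t,v_t)$ and $Y=A+B$.
These take finitely many values, so their expectations are finite. We show that $\Exp{B}\le300\Lambda A$.

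While $Y_t=0$, Lemma~\ref{lem:budget} shows that some really unused server is located at $u_t$. All prices are zero, so
$d(r_t,v_t)\le d(r_t,u_t)$. If $Y_t=0$ for all $t\le m$, this gives $B\le A$ and we are done. Otherwise let $t_0$ be the first time
with $Y_{t_0}>0$. It is the time just after $\A$ first pays a positive amount, so it is not random. The real cost before $t_0$ is at
most $A$, and $Y_{t_0}\le2A$.

For $t\ge t_0$ let $\Phi_t=\Phi_{W_t}(U_t,V_t)$ and $\Phi'_t=\Phi_{W_t}(U_{t+1},V_{t+1})$. Condition on everything that happens before
the prices for $r_t$ are drawn. Then $U_t$, $V_t$, $W_t$, $r_t$ and $u_t$ are all fixed, and $\opt(U_t,V_t)\le W_t$ by
Lemma~\ref{lem:budget}. So Theorem~\ref{thm:step} applies. Removing the conditioning gives
\begin{equation}\label{eq:step}
\Exp{d(r_t,v_t)}\le2\,\Exp{\Phi_t-\Phi'_t}+0.06\,\Exp{W_t}/n+200\Lambda\,d(r_t,u_t).
\end{equation}

Next we sum the potential terms using Lemma~\ref{lem:basic}(a). At the start, $\Phi_{t_0}\le Y_{t_0}\le2A$. If $W_{t+1}=W_t$ then
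$\Phi_{t+1}=\Phi'_t$, and otherwise $\Phi_{t+1}\le\Phi'_t+W_t/100$. At the end, $\Phi'_m\ge-W_m/100$. The budgets $W_t$ are
nondecreasing powers of $2$, and each is less than $2Y$. So their distinct values add up to less than $4Y$, and
\[
\sum_{t=t_0}^m(\Phi_t-\Phi'_t)\le2A+0.04\,Y .
\]
Since $m\le n$, we also have $\sum_tW_t/n\le2Y$. Summing \eqref{eq:step} over $t$ and adding the cost before $t_0$ now gives
\begin{align*}
\Exp{B}&\le A+\big(4A+0.08\,\Exp{Y}\big)+0.12\,\Exp{Y}+200\Lambda A\\
&=(200\Lambda+5.2)A+0.2\,\Exp{B}.
\end{align*}
Hence $\Exp{B}\le300\Lambda A$. Averaging over the random choices of $\A$, and recalling that $\Lambda=O(\sqrt{k}\log^3k)$, completes
the proof.
\end{proof}

\end{document}
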